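\documentclass{article}

\usepackage[left=1.25in,right=1.25in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\xalg}{\mathfrak X_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent {\em #1} }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof that Algebraic Vector Fields of\\ Semi-simple Matrix Groups are $3$-generated}
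\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jiang and Chen proved that three complete vector fields generate the Lie algebra of algebraic vector fields on any connected, real or complex, semi-simple matrix group. We give a short proof of their theorem, based on a single $\mathfrak{sl}_2$-triple and the identity $x^{-1}x=I$.
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

Throughout, $\F$ stands for $\R$ or $\C$, and $\V$ is a finite-dimensional vector space over $\F$. A \emph{connected, semi-simple matrix group over $\F$} is a connected, closed subgroup $G\subseteq\mathrm{GL}(\V)$, complex if $\F=\C$, with semi-simple Lie algebra $\frakg$.

Write $\cA$ for the algebra of $\F$-valued functions on $G$ that are polynomials in the matrix entries. A vector field on $G$, regarded as a map into $\operatorname{End}(\V)$, is \emph{algebraic} if its entries lie in $\cA$, and \emph{$\F$-complete} if its flow exists for all times in $\F$. The algebraic vector fields form a Lie algebra $\xalg(G)$ over $\F$. We write $\Lie(S)$ for the subalgebra generated by a subset $S$.

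Our purpose is to give a new proof of the following theorem.

\begin{mainthm}[Jiang and Chen~\cite{JC}]\label{thm:main}
Every connected, semi-simple matrix group $G$ over $\F$ carries $\F$-complete algebraic vector fields $W_1,W_2,W_3$ with $\Lie\{W_1,W_2,W_3\}=\xalg(G)$.
\end{mainthm}

For complex $G$, T\'oth and Varolin~\cite{TV00} showed that complete vector fields generate a dense Lie algebra of holomorphic vector fields, and Kaliman and Kutzschebauch~\cite{KK08} showed that the complete algebraic ones generate $\xalg(G)$. Bouaziz~\cite{Bouaziz} proved that the vector fields on any smooth complex affine variety form a finitely generated Lie algebra. None of these results is used here. Andrist~\cite{Andrist} found four complete generators for $\mathrm{SL}_2(\C)$. Theorem~\ref{thm:main} was obtained for real groups in~\cite{JCreal}, for the complex classical groups in~\cite{JCcomplex}, and in general in~\cite{JC}. On compact homogeneous spaces two generators suffice~\cite{JCcompact}; that proof extends the degree-growth theorem of~\cite{JC}.

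The proof in~\cite{JC} has two long parts. One is the degree-growth theorem, proved by a case analysis over roots and weights. The other is the construction of $W_3$ for $\F=\C$, which passes to a representation built from minuscule weights and studies the tensor square of the adjoint representation. We need neither. We fix one $\mathfrak{sl}_2$-triple $(E,H,F)$ and show that $\cA$ is generated by highest and lowest weight vectors of \emph{nonzero} weight (Lemma~\ref{lem:generators}). Since the weights are nonzero, degree growth takes one bracket formula. Since the generators are highest or lowest weight vectors, the vector fields needed to start the growth come from complete ones in one bracket.

Several ideas are borrowed. From~\cite{JC} we keep the outline: $W_1$ and $W_2$ generate the invariant vector fields, and $W_3$ is a left-invariant vector field multiplied by a cyclic vector for the right-invariant ones. Lemma~\ref{lem:ideal} and the use of a compact direction for $\F=\R$ are also from there. The complete vector fields used for $\F=\C$ are the shears and overshears employed, together with $\mathfrak{sl}_2$-theory, in~\cite{TV00,TV06}. The algebra generated by $\ker E$ and $\ker F$ is central to the method of compatible pairs~\cite{KK08,DDK,ADFHK}, and Lemma~\ref{lem:generators} is an elementary statement of that kind; its proof uses the first transvectant of classical invariant theory. The induction in Theorem~\ref{thm:bounded} is the familiar one for the Witt algebra; compare~\cite[Section~3.1]{Bouaziz} and~\cite[Section~2]{JC}.

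After the notation below, Section~\ref{sec:bounded} gives generators of bounded degree for $\xalg(G)$. Section~\ref{sec:three} constructs $W_1$, $W_2$, and $W_3$, and Section~\ref{sec:proof} concludes the proof.

\xc{Notation:} We assume $\frakg\neq0$, since otherwise there is nothing to prove. An element of $\frakg$ is \emph{full} if it lies in no proper ideal, i.e., if it has a nonzero component in every simple ideal. For $X\in\frakg$, put $L_X(x):=xX$ and $R_X(x):=Xx$. These vector fields form Lie algebras $\frakg_L$ and $\frakg_R$, which commute with each other. We abbreviate the derivative $L_Xu$ of a function $u$ to $Xu$. This is an action of $\frakg$ on $\cA$ by derivations, and
\begin{equation}\label{eq:bracket}
[uL_X,vL_Y]=u(Xv)L_Y-v(Yu)L_X+uvL_{[X,Y]}.
\end{equation}
Let $\cA_d\subseteq\cA$ consist of the functions given by polynomials of degree at most $d$. It is finite-dimensional and invariant under left and right translations, hence closed under $\frakg_L$ and $\frakg_R$. For a subspace $N\subseteq\cA$, let $N\frakg_L$ be the span of the $uL_X$ with $u\in N$ and $X\in\frakg$.

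The matrices in $\frakg=[\frakg,\frakg]$ are traceless and $G$ is connected, so $\det x=1$ on $G$. The entries of $x^{-1}$ therefore lie in $\cA$. Thus, a vector field $V$ is algebraic exactly when the $\frakg$-valued map $x^{-1}V(x)$ has its coordinates in $\cA$. In other words, $\xalg(G)=\cA\frakg_L$.

\section{Lie algebra generated by vector fields of bounded degree}\label{sec:bounded}

This section takes place over $\C$. If $\F=\R$, the symbols $\V$, $\frakg$, $\cA$, and $\cA_d$ denote the complexifications here, and $L_X$ is extended complex-linearly in $X$.

Choose an $\mathfrak{sl}_2$-triple in each simple ideal of $\frakg$, and add these triples. We obtain $E,H,F\in\frakg$, with $H$ full, such that
$$
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=H.
$$
A function $u\in\cA$ has \emph{weight} $m$ if $Hu=mu$, and $\ker E$ and $\ker F$ denote kernels in $\cA$. Since $\cA$ is the union of the finite-dimensional $\mathfrak{sl}_2$-modules $\cA_d$, the representation theory of $\mathfrak{sl}_2$ (see~\cite[Section~I.9]{Knapp}) shows that $\ker E$ is spanned by functions of nonnegative integer weight, and that
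\begin{equation}\label{eq:sl2}
\cA=\sum_{k\geq0}F^k(\ker E).
\end{equation}

The goal of the section is the following theorem.

\begin{theorem}\label{thm:bounded}
There is an integer $d$ such that $\cA\frakg_L$ is generated, as a Lie algebra, by $\frakg_L$ and the vector fields $uL_H$ with $u\in\cA_d\cap(\ker E\cup\ker F)$.
\end{theorem}

Let $\Gamma^+$ be the set of functions of positive weight in $\ker E$, and $\Gamma^-$ the set of functions of negative weight in $\ker F$. The key step is the next lemma.

\begin{lemma}\label{lem:generators}
The unital algebra $\cA$ is generated by a finite subset of $\Gamma^+\cup\Gamma^-$.
\end{lemma}

\begin{proof}
Take a basis of $\V$ consisting of eigenvectors of $H$, with the first vector belonging to the largest eigenvalue $n$. Since $H$ is nonzero and traceless, $n>0$. As $E$ raises eigenvalues and $F$ lowers them, the first column of $E$ and the first row of $F$ vanish. Put
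$$
a_j(x):=x_{j1}\quad\mbox{and}\quad b_j(x):=(x^{-1})_{1j}.
$$
For $X\in\frakg$, we have $Xa_j=(xX)_{j1}$ and $Xb_j=-(Xx^{-1})_{1j}$. Hence $a_j\in\Gamma^+$ has weight $n$, and $b_j\in\Gamma^-$ has weight $-n$. Moreover,
\begin{equation}\label{eq:unity}
\sum_j a_jb_j=1\quad\mbox{and}\quad\sum_j(Fa_j)b_j=0.
\end{equation}
The first identity is an entry of $x^{-1}x=I$, and the second results from applying $F$ to the first.

Let $\cB$ be the unital algebra generated by $\Gamma^+\cup\Gamma^-$. If $u\in\ker E$ has weight $m\geq0$, then $ua_j\in\Gamma^+$, so $u=\sum_j(ua_j)b_j\in\cB$. Thus $\ker E\subseteq\cB$.

Next, let $u\in\Gamma^+$ have weight $m$, and put
$$
c_j:=n\,a_j\,(Fu)-m\,u\,(Fa_j).
$$
From $EFu=mu$ and $EFa_j=na_j$ we get $Ec_j=0$, so $c_j\in\cB$. By~\eqref{eq:unity},
$$
n\,Fu=\sum_jc_jb_j\in\cB.
$$
Thus the derivation $F$ maps $\Gamma^+$ into $\cB$. It annihilates $\Gamma^-$, so it preserves $\cB$. Now~\eqref{eq:sl2} gives $\cB=\cA$. Finitely many elements of $\Gamma^+\cup\Gamma^-$ suffice to express the matrix entries, and these elements generate $\cA$.
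\end{proof}

The second lemma is an argument from~\cite[Section~3.1]{JC}. Its statement and proof are equally valid over $\R$, before complexification.

\begin{lemma}\label{lem:ideal}
Let $N\subseteq\cA$ be a subspace closed under $\frakg_L$, and let $\frakl\subseteq\cA\frakg_L$ be a Lie subalgebra containing $\frakg_L$. If $NL_Z\subseteq\frakl$ for some full $Z\in\frakg$, then $N\frakg_L\subseteq\frakl$.
\end{lemma}

\begin{proof}
The identity $uL_{[Y,X]}=[L_Y,uL_X]-(Yu)L_X$ shows that $\{X\in\frakg\mid NL_X\subseteq\frakl\}$ is an ideal. This ideal contains $Z$, so it is $\frakg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\Gamma\subseteq\Gamma^+\cup\Gamma^-$ be a finite set of nonzero generators of $\cA$. Choose $d$ so that $\cA_d$ contains all products of at most two elements of $\Gamma$, and let $\frakl$ be the Lie algebra generated by the vector fields in the statement. By Lemma~\ref{lem:ideal}, it is enough to show that $pL_H\in\frakl$ for every product $p=u_1\cdots u_r$ of elements of $\Gamma$.

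We use induction on $r$, the cases $r=0,1$ being clear. Let $r\geq2$, let $w_i\neq0$ be the weight of $u_i$, and put $w:=w_1+\cdots+w_r$ and $p_i:=\prod_{j\neq i}u_j$. By~\eqref{eq:bracket} and the induction hypothesis,
$$
(w-2w_i)\,pL_H=[u_iL_H,\,p_iL_H]\in\frakl\quad\mbox{for every } i.
$$
We are done unless $w=2w_i$ for all $i$. In that case $w\neq0$, and summing over $i$ gives $rw=2w$. So $r=2$ and $w_1=w_2$. Then $u_1$ and $u_2$ both lie in $\Gamma^+$ or both lie in $\Gamma^-$. Hence $p\in\cA_d\cap(\ker E\cup\ker F)$, and $pL_H$ is one of the generators of $\frakl$.
\end{proof}

\section{Construction of the three generators}\label{sec:three}

We go back to working over $\F$, and fix $d$ as in Theorem~\ref{thm:bounded}.

Kuranishi's theorem~\cite[Theorem~6]{Kuranishi} says that every real or complex semi-simple Lie algebra is generated by two elements. The map $(X,Y)\mapsto L_X-R_Y$ is a homomorphism of $\frakg\oplus\frakg$ onto $\frakg_L+\frakg_R$, so we can choose $W_1,W_2$ with
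$$
\Lie\{W_1,W_2\}=\frakg_L+\frakg_R.
$$
Both are algebraic. Both are $\F$-complete, because $L_X+R_Y$ has the flow $x\mapsto\exp(tY)\,x\exp(tX)$.

To choose $W_3$, we use Weyl's unitary trick (see~\cite[Chapters~IV and~VI]{Knapp}). Let $\frakg=\frakk\oplus\frakp$ be a sum of Cartan decompositions of the simple ideals; for $\F=\C$, this means that $\frakk$ is a compact real form and $\frakp=\mathrm{i}\frakk$. Then:
\begin{itemize}
\item[(U)] Every finite-dimensional $\frakg$-module over $\F$ has an inner product, Hermitian if $\F=\C$, for which $\frakk$ acts by skew-adjoint operators and $\frakp$ by self-adjoint operators.
\end{itemize}
For $\F=\C$, one averages over the compact simply connected group with Lie algebra $\frakk$. For $\F=\R$, one does the same for $\frakk\oplus\mathrm{i}\frakp$ on the complexified module and takes the real part.

\begin{lemma}\label{lem:cyclic}
Let $N\subseteq\cA_d$ be a subspace closed under $\frakg_R$. There is an $f\in N$ such that
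$$
NL_Z\subseteq\Lie\{W_1,W_2,fL_Z\}\quad\mbox{for every } Z\in\frakg.
$$
\end{lemma}

\begin{proof}
Apply (U) to $N$, on which $Y\in\frakg$ acts as $-R_Y$. Let $f\in N$ represent evaluation at the identity, so that $\langle u,f\rangle=u(I)$ for all $u\in N$. Let $M$ be the submodule generated by $f$. By (U), its orthogonal complement $M^\perp\subseteq N$ is a submodule too. As $G$ is connected, $M^\perp$ is invariant under left translations. Its elements vanish at $I$, so they vanish everywhere, and $M=N$. The claim now follows from $[R_Y,uL_Z]=(R_Yu)L_Z$.
\end{proof}

In both cases below, $W_3$ has the form $fL_Z$. Its integral curve through $x$ is $x\exp(\tau(t)Z)$, where
\begin{equation}\label{eq:ode}
\dot\tau=\varphi_x(\tau):=f(x\exp(\tau Z)),\qquad\tau(0)=0.
\end{equation}
So $W_3$ is $\F$-complete if, for each $x\in G$, this scalar equation has a solution on all of $\F$.

\subsection{The third generator over $\R$}

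Let $\F=\R$. Each simple ideal meets $\frakk$ nontrivially, since otherwise it would be abelian by $[\frakp,\frakp]\subseteq\frakk$. Hence $\frakk$ contains a full element $Z$. Take $f$ from Lemma~\ref{lem:cyclic} with $N=\cA_d$, and set
$$
W_3:=fL_Z.
$$

\begin{proposition}\label{prop:real}
The vector field $W_3$ is $\R$-complete, and $\cA_d\frakg_L\subseteq\Lie\{W_1,W_2,W_3\}$.
\end{proposition}

\begin{proof}
By (U) applied to $\V$, the matrices $\exp(\tau Z)$ are orthogonal for some inner product. Since $f$ is a polynomial, the smooth function $\varphi_x$ is bounded on $\R$, and~\eqref{eq:ode} has a global solution. The inclusion follows from Lemmas~\ref{lem:cyclic} and~\ref{lem:ideal}.
\end{proof}

\subsection{The third generator over $\C$}

Let $\F=\C$, and let $(E,H,F)$ be the triple of Section~\ref{sec:bounded}. The space $N:=\{u\in\cA_d\mid E^2u=0\}$ is closed under $\frakg_R$, because $\frakg_R$ commutes with $L_E$. Take $f\in N$ from Lemma~\ref{lem:cyclic}, and set
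$$
W_3:=fL_E.
$$

\begin{proposition}\label{prop:complex}
The vector field $W_3$ is $\C$-complete, and $\frakl:=\Lie\{W_1,W_2,W_3\}$ contains $uL_H$ for every $u\in\cA_d\cap(\ker E\cup\ker F)$.
\end{proposition}

\begin{proof}
Since $E^2f=0$, the function $\varphi_x$ in~\eqref{eq:ode}, with $Z=E$, is affine. So~\eqref{eq:ode} has an entire solution.

By Lemma~\ref{lem:cyclic}, $NL_E\subseteq\frakl$. Let $u\in\cA_d\cap\ker E$. Then $E^2Fu=EHu=0$, so $u$ and $Fu$ both lie in $N$. By~\eqref{eq:bracket},
$$
uL_H=(Fu)L_E-[L_F,uL_E]\in\frakl.
$$

The case of $\ker F$ follows by symmetry. The group $G$ acts on $\cA_d$ and on $\cA_d\frakg_L$ by
$$
(g\cdot u)(x):=u(xg)\quad\mbox{and}\quad g\cdot(uL_X):=(g\cdot u)L_{\Ad(g)X}.
$$
The differential of the second action is $Y\mapsto[L_Y,\,\cdot\,]$. As $G$ is connected, it therefore preserves $\frakl\cap\cA_d\frakg_L$. The element $s:=\exp(E)\exp(-F)\exp(E)$ of $G$ satisfies $\Ad(s)F=-E$ and $\Ad(s)H=-H$. If $u\in\cA_d\cap\ker F$, then $E(s\cdot u)=-s\cdot(Fu)=0$. By the previous paragraph, $s\cdot(uL_H)=-(s\cdot u)L_H$ lies in $\frakl$, and hence so does $uL_H$.
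\end{proof}

\section{Proof of the main result}\label{sec:proof}

The vector fields $W_1,W_2,W_3$ of Section~\ref{sec:three} are algebraic and $\F$-complete, and $\frakl:=\Lie\{W_1,W_2,W_3\}$ satisfies $\frakg_L\subseteq\frakl\subseteq\cA\frakg_L=\xalg(G)$.

If $\F=\C$, then $\frakl$ contains the generators of Theorem~\ref{thm:bounded} by Proposition~\ref{prop:complex}, so $\frakl=\xalg(G)$. If $\F=\R$, then $\frakl\otimes\C$ contains them by Proposition~\ref{prop:real}. So $\frakl\otimes\C=\xalg(G)\otimes\C$, and again $\frakl=\xalg(G)$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
In~\cite{JC}, the coefficient of $W_3$ is an explicit function of degree one in a suitable representation. Ours may have higher degree, and this freedom is what shortens the proof. The corollaries in~\cite{JC} on diffeomorphism groups and controllability use only the statement of Theorem~\ref{thm:main}, so they apply to our generators as well.
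\end{remark}

\end{document}
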